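\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\CD{\mathcal{D}}
\def\CL{\mathcal{L}}
\def\CP{\mathcal{P}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{center}
{\bf CRITICAL GROUPS UNDER DIHEDRAL ACTIONS:\\ A CORRECTION AND A SHORT PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a 2013 preprint, Glass and Merino state that, for certain harmonic actions of $D_n$ on a graph, the direct sum of the critical groups of three quotient graphs is a subgroup of the critical group, with quotient $\ZZ/n\ZZ$. We show that this is false for every odd $n\ge 3$. The decomposition does hold at the primes not dividing $n$, and the predicted order is correct. We deduce both facts, in a form valid for every harmonic dihedral action, by applying one elementary lemma twice. We then determine exactly when the pullback maps give the embedding originally claimed.
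\end{abstract}

\section{Introduction}

The critical group $K(G)$ of a finite connected graph behaves in many ways like the Jacobian of an algebraic curve. Baker and Norine developed this analogy in \cite{BN1} and \cite{BN2}, and Corry extended it to group actions in \cite{Corry}. If the dihedral group $D_n$ of order $2n$, generated by involutions $\sigma_1$ and $\sigma_2$, acts on a curve $X$, then a theorem of Kani and Rosen \cite{KR} gives an isogeny
\[\Jac(X)\times\Jac(X/D_n)^2\sim\Jac(X/\sigma_1)\times\Jac(X/\sigma_2)\times\Jac(X/\sigma_1\sigma_2).\]

Glass and Merino \cite{GM} sought a version of this for graphs. Given a harmonic action of $D_n$ on $G$, put
\[H_0=G/D_n,\qquad H_1=G/\sigma_1,\qquad H_2=G/\sigma_2,\qquad H_3=G/\sigma_1\sigma_2,\]
and let
\[\Psi\colon K(H_1)\oplus K(H_2)\oplus K(H_3)\longrightarrow K(G)\]
be the sum of the pullback maps. Their main theorem \cite[Theorem 1.3]{GM} assumes that $n$ is odd, that each vertex orbit has $n$ or $2n$ points, and that $H_0$ is a tree. It asserts that $K(H_1)\oplus K(H_2)\oplus K(H_3)$ is then a subgroup of $K(G)$ with quotient $\ZZ/n\ZZ$, the intended embedding being $\Psi$. This statement cannot be proved as it stands, because there may be no embedding at all.

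\begin{example}\label{E:counter}
Let $n\ge2$, and take the elements of $D_n$ as vertices. Join distinct $g$ and $h$ by $n-1$ edges if $g^{-1}h$ is a rotation, and by one edge if it is a reflection. Left multiplication is free and transitive on vertices, so the action is harmonic and $H_0$ is a single vertex. Each of $H_1$ and $H_2$ has $n$ vertices, $H_3$ has two, and in all three graphs any two vertices are joined by exactly $n$ edges.

Let $p$ be a prime dividing $n$. The $p$-rank of a critical group is the nullity modulo $p$ of the Laplacian with one vertex's row and column deleted. The Laplacians of the three quotients vanish modulo $p$, so $K(H_1)\oplus K(H_2)\oplus K(H_3)$ has $p$-rank $(n-1)+(n-1)+1=2n-1$. The reduced Laplacian of $G$ has size $2n-1$ and has an entry $-1$, so $K(G)$ has $p$-rank at most $2n-2$. Hence the direct sum is not isomorphic to a subgroup of $K(G)$.
\end{example}

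Section \ref{S:simple} gives a second counterexample, which has no multiple edges and involves no convention about loops in quotients.

The faulty step is \cite[Theorem 5.2]{GM}. It identifies the image of $\Psi$ with the sums of pullbacks modulo the sums of \emph{principal} pullbacks, but a sum of pullbacks can be principal without being of this form. Our references to \cite{GM} are to the arXiv text. We have not seen the journal version, which appears to have been revised: Glass's sequel \cite{Glass} quotes from it exact sequences that contain the missing term. The main theorem of that sequel is a valid form of the decomposition, with no hypothesis on the orbits. Our first aim is a short proof of it.

\begin{theorem}\label{T:main}
Let $n\ge 2$ and let $D_n$ act harmonically on $G$. Let $\kappa$ be the product of the numbers $n/|O|$ over the vertex orbits $O$ that contain a fixed point of a reflection.
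\begin{enumerate}[(1)]
\item For each prime $p\nmid n$, the groups $K(H_1)\oplus K(H_2)\oplus K(H_3)$ and $K(G)\oplus K(H_0)^2$ have isomorphic Sylow $p$-subgroups, by a map whose first component is $\Psi$.
\item $\kappa\,|K(G)|\,|K(H_0)|^2=n\,|K(H_1)|\,|K(H_2)|\,|K(H_3)|$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{Glass}, with the condition $p\nmid 2n$ relaxed to $p\nmid n$. If all orbits have $n$ or $2n$ points then $\kappa=1$, which gives the following.

\begin{corollary}
If all vertex orbits have $n$ or $2n$ points and $H_0$ is a tree, then $|K(G)|=n\,|K(H_1)|\,|K(H_2)|\,|K(H_3)|$, and $\Psi$ is an isomorphism on Sylow $p$-subgroups for all $p\nmid n$.
\end{corollary}

Our second result decides when $\Psi$ has the kernel and cokernel claimed in \cite{GM} for odd $n$.

\begin{theorem}\label{T:criterion}
Let $n\ge3$ be odd, and let $D_n$ act harmonically on $G$ with $t$ vertex orbits of size $2n$ and all others of size $n$. The cokernel of $\Psi$ is isomorphic to that of the $(t+1)\times t$ matrix $\Lambda$ over $\ZZ/n\ZZ$ in Definition \ref{D:matrix}, and the following are equivalent:
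\begin{enumerate}[(a)]
\item $\ker\Psi\cong K(H_0)^2$;
\item $\coker\Psi\cong\ZZ/n\ZZ$;
\item $\Lambda$ has rank $t$ modulo every prime dividing $n$.
\end{enumerate}
These conditions hold if $t=0$, and also if $|K(H_3)|$ is prime to $n$.
\end{theorem}

When $H_0$ is a tree, (a) says that $\Psi$ is injective. So (c) is exactly the hypothesis needed for $\Psi$ to give the conclusion of \cite[Theorem 1.3]{GM}.

The proofs in \cite{GM} and \cite{Glass} characterize the sums of pullback divisors by constructing explicit decompositions, with cases according to the parity of $n$ and the types of orbit, and then compute three auxiliary groups. Our proof of Theorem \ref{T:main} needs none of these steps. Lemma \ref{L:key} gives part (1) when applied to $K(G)$, and it gives part (2) when applied to the eigenspaces of the Laplacian. The only outside result used is the matrix-tree theorem.

The ingredients have precedents. Lemma \ref{L:key} is a form of an argument known for class groups of dihedral number fields; see Lemmermeyer \cite{Lem} and Caputo and Nuccio \cite[Section 2]{CN}. Comparing spectra of quotients is the graph version of Brauer's class number relations, and Mizuno \cite{Miz} has derived such spanning tree formulas for general groups. The linear forms in Section \ref{S:coker} come from \cite[Theorem 3.3]{GM}. Dana and Jekel \cite{DJ} used harmonic functions to prove a related decomposition of a modified critical group, chiefly for circulant graphs. We know of no earlier source for the counterexamples or for condition (c).

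Section \ref{S:notation} expresses pullbacks as norms. Sections \ref{S:sums} and \ref{S:orders} prove the two parts of Theorem \ref{T:main}, and Section \ref{S:coker} proves Theorem \ref{T:criterion}. We end with examples.

\section{Notation and Preliminaries}\label{S:notation}

Graphs are finite, connected and loopless, and may have multiple edges. Let $V$ be the vertex set of $G$. We regard elements of $\ZZ^V$ both as functions and as divisors, that is, as formal sums of vertices. The Laplacian is given by
\[(Lf)(v)=\sum_{\text{edges }vw}\bigl(f(v)-f(w)\bigr).\]
It is symmetric, it commutes with automorphisms, and its kernel consists of the constants. We have $K(G)=\CD/\CL$, where $\CD$ is the group of divisors of degree zero and $\CL=L\ZZ^V$ is the group of principal divisors. By the matrix-tree theorem, deleting the row and column of any one vertex from $L$ leaves a matrix of determinant $|K(G)|$.

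As in \cite{Glass}, an action is \emph{harmonic} if the stabilizer of each vertex acts freely on the edges at that vertex. This includes all the actions considered in \cite{GM}. For a subgroup $\Gamma\le D_n$, the vertices and edges of $G/\Gamma$ are the $\Gamma$-orbits of vertices and edges, with loops discarded. Write $\Gamma_v$ for the stabilizer of $v$ in $\Gamma$. The edges at $v$ above a given edge of $G/\Gamma$ at $\Gamma v$ form a single free $\Gamma_v$-orbit. Thus a $\Gamma$-invariant function $f$, viewed also as a function on $G/\Gamma$, satisfies
\begin{equation}\label{E:lap}
(Lf)(v)=|\Gamma_v|\,(L_{G/\Gamma}f)(\Gamma v).
\end{equation}
Put $N_\Gamma=\sum_{g\in\Gamma}g$. The pullback of divisors sends the vertex $\Gamma v$ to $|\Gamma_v|\sum_{w\in\Gamma v}w=N_\Gamma v$. The injectivity in the next lemma is due to Baker and Norine \cite{BN2}.

\begin{lemma}\label{L:pull}
Pullback maps $K(G/\Gamma)$ isomorphically onto $N_\Gamma K(G)$.
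\end{lemma}

\begin{proof}
Pullback carries the divisors of degree zero bijectively onto $N_\Gamma\CD$. By \eqref{E:lap}, it carries the principal divisors onto the divisors $Lf$ with $f$ invariant under $\Gamma$. These are all the principal divisors in $N_\Gamma\CD$. Indeed, if $Lf$ is fixed by $g$, then $gf-f$ is constant and of degree zero, so $gf=f$.
\end{proof}

Let $\rho=\sigma_2\sigma_1$. The powers of $\rho$ are the rotations, the other elements of $D_n$ are the reflections, and $\sgn$ is $1$ on the former and $-1$ on the latter. The elements $N_\Gamma$ belonging to $H_1,H_2,H_3$ and $H_0$ are
\[N_1=1+\sigma_1,\qquad N_2=1+\sigma_2,\qquad N_3=1+\rho+\dots+\rho^{n-1},\]
\[N_0=N_iN_3=N_3N_i\quad(i=1,2).\]

\section{Sums of Pullbacks}\label{S:sums}

For an abelian group $A$ with an action of $D_n$, put $A_i=N_iA$. The formula for $N_0$ shows that $A_0$ lies in each $A_i$, and that $N_3A_1=N_3A_2=A_0$.

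\begin{lemma}\label{L:key}
\begin{enumerate}[(1)]
\item Modulo $A_1+A_2+A_3$, we have $ga\equiv\sgn(g)a$ and $na\equiv0$ for all $a\in A$ and $g\in D_n$.
\item If multiplication by $n$ is bijective on $A$, then the map
\begin{align*}
A_1\oplus A_2\oplus A_3&\longrightarrow A\oplus A_0\oplus A_0,\\
(a_1,a_2,a_3)&\longmapsto(a_1+a_2+a_3,\;N_3a_1,\;N_3a_2)
\end{align*}
is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $a$ we have $\sigma_1a\equiv\sigma_2a\equiv-a$. Writing $g$ as a word in $\sigma_1$ and $\sigma_2$ gives $ga\equiv\sgn(g)a$, and hence $na\equiv N_3a\equiv0$. This proves (1).

In (2), the first component is onto by (1), since $A=nA$. For $a,b\in A_0$ the triple $(a,b,-a-b)$ maps to $(0,na,nb)$, and $nA_0=A_0$, so the whole map is onto. Suppose that $(a_1,a_2,a_3)$ maps to zero. Applying $N_3$ to $a_1+a_2+a_3=0$ gives $na_3=0$, so $a_3=0$. Then $a_1=-a_2$ is fixed by both $\sigma_1$ and $\sigma_2$. Therefore $na_1=N_3a_1=0$, and $a_1=a_2=0$.
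\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Apply Lemma \ref{L:key}(2) to the Sylow $p$-subgroup $A$ of $K(G)$. By Lemma \ref{L:pull}, pullback identifies the Sylow $p$-subgroup of $K(H_i)$ with $A_i$.
\end{proof}

\section{Orders of the Critical Groups}\label{S:orders}

For $\Gamma\le D_n$, let $\pi(\Gamma)$ be the product, with multiplicity, of the nonzero eigenvalues of $L$ on the $\Gamma$-invariant real functions. Let $m(\Gamma)=\prod|\Gamma_v|$, with one factor for each vertex $\Gamma v$ of $G/\Gamma$.

\begin{lemma}\label{L:trees}
$\pi(\Gamma)=|K(G/\Gamma)|\;m(\Gamma)\,|V|/|\Gamma|$.
\end{lemma}

\begin{proof}
By \eqref{E:lap}, the matrix of $L$ on invariant functions is $L_{G/\Gamma}$ with the row of each vertex $\Gamma v$ multiplied by $|\Gamma_v|$. Zero is a simple eigenvalue, so $\pi(\Gamma)$ is the sum of the principal minors that omit one vertex. The minor omitting $\Gamma v$ equals $|K(G/\Gamma)|\,m(\Gamma)/|\Gamma_v|$, and the numbers $1/|\Gamma_v|=|\Gamma v|/|\Gamma|$ add up to $|V|/|\Gamma|$.
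\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Write $\pi_i$ and $m_i$ for the values of $\pi$ and $m$ at the subgroup defining $H_i$. If $A$ is a real eigenspace of $L$, then $A_i$ is the subspace fixed by that subgroup, and Lemma \ref{L:key}(2) gives
\[\dim A+2\dim A_0=\dim A_1+\dim A_2+\dim A_3.\]
Hence $\pi(\{1\})\,\pi_0^2=\pi_1\pi_2\pi_3$. By Lemma \ref{L:trees}, this says that
\[\frac{m_0^2}{m_1m_2m_3}\,|K(G)|\,|K(H_0)|^2=n\,|K(H_1)|\,|K(H_2)|\,|K(H_3)|.\]

We evaluate the fraction one $D_n$-orbit $O$ at a time. Let $k$ be the number of rotations fixing a vertex of $O$. If no reflection fixes a point of $O$, then $O$ consists of two $\langle\rho\rangle$-orbits, and it contributes $k^2/(1\cdot1\cdot k^2)=1$.

Otherwise the stabilizers have order $2k$, and $O$ is a single $\langle\rho\rangle$-orbit of size $n/k$. Identify $O$ with the integers modulo $n/k$ so that $\rho$ adds $1$. Then $\sigma_1$ and $\sigma_2$ act as $i\mapsto c-i$ and $i\mapsto c+1-i$ for some $c$. Each has one fixed point if $n/k$ is odd; if $n/k$ is even, one has two and the other has none. So $O$ contributes $4$ to $m_1m_2$, and it contributes $(2k)^2/(4k)=n/|O|$ to the fraction. The fraction therefore equals $\kappa$.
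\end{proof}

\section{Cokernel of the Pullback Map}\label{S:coker}

Assume now the hypotheses of Theorem \ref{T:criterion}. Choose a vertex $x_j$ in each orbit of size $2n$, and put $y_j=\sigma_2x_j$. Since $n$ is odd, all involutions of $D_n$ are conjugate, so in each orbit of size $n$ we may choose a vertex $z_l$ fixed by $\sigma_2$. Every vertex is uniquely of the form $\rho^iu$, where $i\in\ZZ/n\ZZ$ and $u$ is one of the $x_j,y_j,z_l$.

\begin{definition}\label{D:matrix}
Define $f_0,\dots,f_t\colon V\to\ZZ/n\ZZ$ as follows. Put $f_0(\rho^iu)=i$. For $k\ge1$, let $f_k$ be $1$ on the vertices $\rho^ix_k$, $-1$ on the vertices $\rho^iy_k$, and $0$ elsewhere. The matrix $\Lambda$ has entries
\[\Lambda_{kj}=(Lf_k)(x_j)\qquad(0\le k\le t,\quad 1\le j\le t).\]
\end{definition}

\begin{lemma}\label{L:coker}
$\coker\Psi\cong\coker\Lambda$.
\end{lemma}

\begin{proof}
Put $\CP=N_1\CD+N_2\CD+N_3\CD$, so that $\coker\Psi=\CD/(\CP+\CL)$. Define $\phi\colon\CD\to(\ZZ/n\ZZ)^{t+1}$ by $\phi(\delta)_k=\sum_vf_k(v)\delta(v)$. Each $f_k$ is negated by $\sigma_2$ and changed by an additive constant by $\rho$. As $\delta$ has degree zero, it follows that $\phi(g\delta)=\sgn(g)\phi(\delta)$. Thus $\phi$ vanishes on $\CP$.

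We now compute modulo $\CP$, using Lemma \ref{L:key}(1) with $A=\CD$. For any vertices $v$ and $w$ we have $\rho(v-w)\equiv v-w$, so all the divisors $\rho v-v$ have the same class $\gamma$. For $v=\rho^iu$ we then have
\[2(v-w)\equiv(v-\sigma_2v)-(w-\sigma_2w),\qquad v-\sigma_2v\equiv2i\gamma+(u-\sigma_2u).\]
Here $u-\sigma_2u$ is $0$ or $\pm(x_j-y_j)$. Since $\CD/\CP$ is killed by the odd number $n$, it is generated by $\gamma$ and the $t$ classes $x_j-y_j$. The map $\phi$ sends these generators to the basis $e_0,2e_1,\dots,2e_t$, so it induces an isomorphism $\CD/\CP\cong(\ZZ/n\ZZ)^{t+1}$.

Finally, $L(gu)\equiv\pm Lu$ for every $g$, and $Lz_l=\sigma_2Lz_l\equiv-Lz_l$ forces $Lz_l\equiv0$. So $\phi(\CL)$ is generated by the vectors $\phi(Lx_j)$. These are the columns of $\Lambda$, because $L$ is symmetric.
\end{proof}

Call a function $f\colon V\to\FF_p$ \emph{harmonic} if $Lf=0$. On any graph, $\ZZ^V/\CL\cong\ZZ\oplus K(G)$, so the dimension of the space of harmonic functions is one more than the $p$-rank of the critical group.

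\begin{proof}[Proof of Theorem \ref{T:criterion}]
Let $C=\coker\Psi\cong\coker\Lambda$. Theorem \ref{T:main}(2), with $\kappa=1$, gives
\[|C|=n\,|\ker\Psi|\,/\,|K(H_0)|^2.\]
The triples $(a,b,-a-b)$ with $a,b\in N_0K(G)$ form a copy of $K(H_0)^2$ in $\ker\Psi$. Hence $|C|\ge n$, with equality exactly when (a) holds. In particular (b) implies (a). If (a) holds, then the image of $\Lambda$ has $n^t$ elements, so $\Lambda$ is injective. This gives (c), since a nonzero null vector modulo $p$, multiplied by $n/p$, would be one modulo $n$. If (c) holds, then $C/pC$ has order $p$ for each prime $p\mid n$, so $C$ is cyclic. It is killed by $n$ and has at least $n$ elements, which gives (b).

Condition (c) is automatic when $t=0$. Suppose that it fails at a prime $p\mid n$. Then rows $1,\dots,t$ of $\Lambda$ are dependent modulo $p$, so some nonzero $\FF_p$-linear combination $f$ of $f_1,\dots,f_t$ has $(Lf)(x_j)=0$ for all $j$. Since $gf=\sgn(g)f$ and $p$ is odd, $Lf$ vanishes at every vertex and $f$ is not constant. The rotations act freely on $V$, so by \eqref{E:lap} the function $f$ descends to a nonconstant harmonic function on $H_3$. Thus $p$ divides $|K(H_3)|$.
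\end{proof}

In Example \ref{E:counter} with $n$ odd we have $t=1$, and the entries of $\Lambda$ are $-n\sum_{i=0}^{n-1}i$ and $2n$. So $\Lambda=0$, the cokernel of $\Psi$ is $(\ZZ/n\ZZ)^2$, and its kernel has order $n$.

\section{Examples}

\subsection{Circulant Graphs}

Let $n\ge3$ be odd, and let $D_n$ act in the usual way on a connected circulant graph with vertex set $\ZZ/n\ZZ$. Then $t=0$, the graphs $H_0$ and $H_3$ are single vertices, and $H_1\cong H_2$. Theorem \ref{T:criterion} gives an exact sequence
\[0\to K(H_1)^2\to K(G)\to\ZZ/n\ZZ\to0,\]
so the application in \cite[Section 6.1]{GM} is valid.

\subsection{Nested Polygons}

The case $n=4$ of the following graph appears in \cite[Section 6.3]{GM}. For odd $n\ge3$, take vertices $u_i,a_i,b_i$ with $i\in\ZZ/n\ZZ$, and edges $u_iu_{i+1}$, $u_ia_i$, $u_ib_i$, $a_ib_i$ and $a_ib_{i+1}$. Let $\rho$ add $1$ to the subscripts, and let $\sigma_2$ exchange $u_i$ with $u_{-i}$ and $a_i$ with $b_{-i}$. Then $H_0$ is a single edge.

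The neighbors of $x_1=a_0$ are $u_0,b_0,b_1$, so $\Lambda=(-1,5)^{T}$. Thus $\Psi$ is injective with cokernel $\ZZ/n\ZZ$. As $K(H_3)\cong\ZZ/5\ZZ$, the case $n=5$ shows that the coprimality condition in Theorem \ref{T:criterion} is not necessary.

\subsection{A Counterexample Without Multiple Edges}\label{S:simple}

Take two copies of $K_{3,3}$, indexed by $k=1,2$, with parts $\{a_i^k\}$ and $\{b_i^k\}$ for $i\in\ZZ/3\ZZ$. Subdivide each edge $a_i^kb_j^k$ by a vertex $w_{ij}^k$. For each $i$, identify $w_{ii}^1$ and $w_{ii}^2$ to form one vertex $u_i$. This gives a simple graph $G$ with $27$ vertices.

Let $\rho$ add $1$ to all subscripts, and let $\sigma_2$ exchange $a_i^k$ with $b_{-i}^k$ and $w_{ij}^k$ with $w_{-j,-i}^k$. This action of $D_3$ is free on the $36$ edges. It has two vertex orbits of size $6$ and five of size $3$, and no edge joins two vertices of one orbit. So $H_0$ has seven vertices and six edges, and is a tree.

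We find the harmonic functions with values in $\FF_3$, writing the name of a vertex for the value there. Put $\alpha_k=\sum_ia_i^k$, $\beta_k=\sum_ib_i^k$ and $\eta=\sum_iu_i$. The equations at the vertices of degree two say that $w_{ij}^k=-a_i^k-b_j^k$ for $i\ne j$. The remaining equations then become
\[u_i+a_i^k+b_i^k=\alpha_k=\beta_k,\qquad u_i=\sum_k(a_i^k+b_i^k).\]
Summing the first over $i$ gives $\alpha_k=\eta$, and substituting the first into the second gives $\alpha_1+\alpha_2=0$. Hence $\alpha_k=\beta_k=\eta=0$. The solutions are therefore obtained by choosing any three triples $(u_i),(a_i^1),(a_i^2)$, each of sum zero, and putting $b_i^k=-u_i-a_i^k$. They form a space of dimension $6$, so $K(G)$ has $3$-rank $5$.

All stabilizers have order prime to $3$, so by \eqref{E:lap} the invariant solutions are harmonic on the corresponding quotient. Constant triples give three independent solutions invariant under $\rho$. There are also three independent solutions invariant under $\sigma_2$: the constant function, and for each $k$ the solution with $a_i^k=i$ and the other two triples zero. Since $H_1\cong H_2$, each of $K(H_1),K(H_2),K(H_3)$ has $3$-rank at least $2$. Their direct sum has $3$-rank at least $6$, and so it does not embed in $K(G)$.

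\end{document}
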